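\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\pv}{\mathbf p}
\newcommand{\rv}{\mathbf r}
\newcommand{\av}{\mathbf a}
\newcommand{\bv}{\mathbf b}
\newcommand{\ps}{\mathrm p}
\newcommand{\Q}{\mathsf Q}
\newcommand{\Lx}{\mathsf L}
\newcommand{\B}{\mathsf B}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ct}{ct}

\title{Shifted Jack polynomials, link patterns and positivity in multirectangular coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

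\begin{document}

\begin{abstract}
Alexandersson and F\'eray conjectured that the shifted Jack polynomial $J^\star_\mu$ has nonnegative coefficients when it is expanded in powers of $\alpha$ and falling factorials of multirectangular coordinates. We prove this, for any number of coordinates, whenever $\mu$ becomes a rectangle after removal of its first row or its first column.

For an arbitrary partition $\mu$, we prove the conjecture for a family of leading coefficients on diagrams with two rectangles. This is a positivity theorem of Knop--Sahi type for super Jack polynomials with one block of even and one block of odd variables. The conjecture remains open in general.
\end{abstract}

\maketitle

\section{Introduction}

Our notation for partitions and Jack polynomials follows \cite{Mac} and is collected in Section~\ref{sec:prelim}. We write $(x)_k=x(x-1)\cdots(x-k+1)$ and $\N=\{0,1,2,\dots\}$.

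\subsection{Shifted Jack polynomials}
Let $J_\mu$ be the Jack polynomial with parameter $\alpha$, and set $\theta=1/\alpha$. The \emph{shifted Jack polynomial} $J^\star_\mu(x_1,x_2,\dots)$ is the unique polynomial with the following properties \cite{KS96,OO}: it is symmetric in the variables $x_i-\theta i$, its top homogeneous component is $J_\mu$, and it vanishes on all partitions of size less than $|\mu|$. Its values on partitions are, up to normalization, the coefficients of the binomial formula for Jack polynomials.

Knop and Sahi \cite{KS97} proved that the monomial coefficients of $J_\mu$ lie in $\N[\alpha]$. It is natural to ask what becomes of this positivity when $J^\star_\mu$ is viewed as a function on Young diagrams.

\subsection{Multirectangular coordinates}
Given $\pv,\rv\in\N^d$, let $\rv^\pv$ be the diagram with $p_i$ rows of length $r_i+\dots+r_d$, for $1\le i\le d$. Then $J^\star_\mu(\rv^\pv)$ is a polynomial in $\pv$ and $\rv$ \cite{AF17}, and we write
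\begin{equation}\label{eq:coef}
J^\star_\mu(\rv^\pv)=\sum_{\av,\bv\in\N^d}c_\mu(\av,\bv)\prod_{i=1}^d\binom{p_i}{a_i}\binom{r_i}{b_i}.
\end{equation}

\begin{conjecture}[Alexandersson--F\'eray \cite{AF17}]\label{conj}
For all $\mu$, $d$, $\av$ and $\bv$, the quantity $\alpha^{|\mu|-\mu_1}c_\mu(\av,\bv)$ is a polynomial in $\alpha$ with nonnegative rational coefficients.
\end{conjecture}

The conjecture in \cite{AF17} has a second half, about Kostka-type functions, which we do not consider. Alexandersson and F\'eray proved the nonnegativity at $\alpha=1$ for all $\mu$, and proved the conjecture for $\mu$ with one row.

Call $\mu$ a \emph{near-rectangle} if removing its first row, or its first column, leaves a rectangle (possibly empty). These are the partitions $(M,m^h)$ with $M\ge m$, and their conjugates.

\begin{theorem}[First main result]\label{thm:A}
Conjecture~\ref{conj} holds for all near-rectangles $\mu$ and all $d$. More precisely, $\alpha^{|\mu|-\mu_1}c_\mu(\av,\bv)\in\N[\alpha]$.
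\end{theorem}

The theorem covers all rectangles, and so shapes with arbitrarily large Durfee square. It is proved in Section~\ref{sec:A}.

\subsection{Super Jack polynomials}
Our second result holds for every $\mu$. When $d=2$, the polynomial \eqref{eq:coef} has total degree at most $|\mu|$ in the two variables $r_1,p_2$. We shall see that its component of degree $|\mu|$ is the image of $J_\mu$ under the specialization of power sums
\begin{equation}\label{eq:spec}
\ps_n\longmapsto p_1r_1^{\,n}+(-\theta)^{n-1}r_2\,p_2^{\,n}.
\end{equation}
Up to normalization, this is the super Jack polynomial \cite{KOO,SV} with $p_1$ even variables equal to $r_1$ and $r_2$ odd variables equal to $p_2$. If only one kind of variable is present, it is given by Stanley's product formula \cite{St}. If both are present, the Knop--Sahi formula for it has terms of both signs.

\begin{theorem}[Second main result]\label{thm:B}
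Let $\mu$ be any partition and let $d=2$. If $b_1+a_2=|\mu|$, then $\alpha^{|\mu|-\mu_1}c_\mu(\av,\bv)\in\N[\alpha]$. In particular, the image of $\alpha^{|\mu|-\mu_1}J_\mu$ under \eqref{eq:spec} has nonnegative coefficients in the basis $\alpha^c\,r_1^{\,i}\,p_2^{\,j}\,(p_1)_a(r_2)_b$.
\end{theorem}

This theorem is proved in Section~\ref{sec:B}.

\subsection{Methods}
Okounkov's tableau formula for $J^\star_\mu$ has weights that are rational in $\alpha$, so it does not control the coefficients of powers of $\alpha$. The Knop--Sahi recursion has no denominators, but its inhomogeneous version has signs. We use the latter and remove the signs in three steps.
\begin{itemize}
\item Multiplication by a squarefree monomial is expressed through a linear operator $\Q$ on the algebra generated by commuting variables $y_i$ with $y_i^2=0$ (Proposition~\ref{prop:mult}).
\item For polynomials killed by suitable Dunkl operators, this formula can be rewritten as a sum over the columns of the diagram, with one column deleted in each term (Proposition~\ref{prop:del}). This is what produces falling factorials.
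\item The operator $\Q$ acts with nonnegative coefficients on products of differences $y_i-y_j$, by a rule that only involves a bounded number of rows and columns (Proposition~\ref{prop:Qpos}).
\end{itemize}
The operator $\Q$ acts on the rows of the diagram $\rv^\pv$ in the proof of Theorem~\ref{thm:A}, and on the rows of $\mu$ in the proof of Theorem~\ref{thm:B}.

\subsection{Discussion}
Two conjectures that accompanied Conjecture~\ref{conj} are now theorems. Ben Dali and Do\l\k{e}ga \cite{BDD} proved Lassalle's conjecture on Jack characters, which concerns $\alpha-1$ and the negatives of the row lengths. Naqvi, Sahi and Sergel \cite{NSS} proved the Knop--Sahi conjecture on $J^\star_\mu$, which concerns negative arguments. Neither result gives Conjecture~\ref{conj}.

Even the weaker assertion $J^\star_\mu(\lambda)\in\N[\alpha^{\pm1}]$ for all partitions $\lambda$ is a conjecture, due to Sahi; see \cite{NSS,CS}. For related positivity results on skew Jack functions, see \cite{BG}.

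Several of our tools come from earlier work. We use the dehomogenization operator of \cite{NSS}, which is built on the recursions of Knop \cite{Kn} and Sahi \cite{Sa}. Proposition~\ref{prop:rect} is a form of the Knop--Sahi recursion, taken one column at a time. Proposition~\ref{prop:mult} is close in spirit to the recursion of Ben Dali and Williams \cite{BDW} for interpolation ASEP polynomials. Products of differences indexed by link patterns are a classical source of positivity, for instance for the rational qKZ equation \cite{DZ} and for Temperley--Lieb immanants \cite{RS}. The column deletion formula and the local rule for $\Q$ are, to our knowledge, new.

We do not prove Conjecture~\ref{conj} in full. Section~\ref{sec:disc} indicates where the argument stops.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:mult} contains the multiplication and deletion formulas, and Section~\ref{sec:link} the positivity of $\Q$. The two main results are proved in Sections~\ref{sec:A} and~\ref{sec:B}.

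\section{Preliminaries}\label{sec:prelim}

\subsection{Jack and shifted Jack polynomials}
We work over $\F=\mathbb Q(\theta)$. For a box $s=(i,j)$ of $\mu$, let $a(s)$ and $l(s)$ be its arm and leg, and let $\ct(s)=(j-1)-\theta(i-1)$. Let $P_\mu$ and $P^\star_\mu$ be the monic Jack and shifted Jack polynomials. Put
\[
H_\mu=\prod_{s\in\mu}(\alpha a(s)+l(s)+1),\qquad H'_\mu=\prod_{s\in\mu}(\alpha a(s)+l(s)+\alpha).
\]
Then $J_\mu=H_\mu P_\mu$ and $J^\star_\mu=H_\mu P^\star_\mu$. We have $P^\star_\mu(\mu)=\theta^{|\mu|}H'_\mu$, and $P^\star_\mu(\lambda)=0$ unless $\mu\subseteq\lambda$. We shall use two formulas \cite[(2.4) and (3.1)]{OO}:
\begin{equation}\label{eq:ok}
P^\star_\mu(x)=\sum_T\psi_T\prod_{s\in\mu}\bigl(x_{T(s)}-\ct(s)\bigr),\qquad
P_\nu(1^n)=\prod_{s\in\nu}\frac{\theta n+\ct(s)}{a(s)+\theta l(s)+\theta}.
\end{equation}
Here $T$ runs over reverse tableaux of shape $\mu$, and $\psi_T$ is the weight of $T$ in the tableau formula for $P_\mu$.

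\begin{lemma}\label{lem:red}
\begin{enumerate}
\item If $c_\mu(\av,\bv)\in\N[\alpha^{\pm1}]$, then $\alpha^{|\mu|-\mu_1}c_\mu(\av,\bv)\in\N[\alpha]$.
\item One has $J^{\star,(\alpha)}_\mu(\lambda)=J^{\star,(1/\alpha)}_{\mu'}(\lambda')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight $\psi_T$ is a product of ratios of quantities $(\alpha a+l+1)/(\alpha a+l+\alpha)$, with the same $l$ in the numerator and denominator of each ratio \cite[VI.10]{Mac}. So it has no pole at $\alpha=0$. The boxes of the first row contribute no $\theta$ to \eqref{eq:ok}. Hence $\alpha^{|\mu|-\mu_1}J^\star_\mu(\lambda)$ has no pole at $\alpha=0$. Since $c_\mu(\av,\bv)$ is an integer combination of values $J^\star_\mu(\lambda)$, this proves (1).

For (2), let $k=|\mu|\le n=|\lambda|$ and write $\ps_1^{\,n-k}J_\mu=\sum_\lambda d_{\lambda\mu}J_\lambda$. By \cite[(5.2)]{OO}, we have $J^\star_\mu(\lambda)=(n)_k\,d_{\lambda\mu}/d_{\lambda\emptyset}$. The automorphism $\ps_j\mapsto(-1)^{j-1}\alpha\ps_j$ sends $J^{(\alpha)}_\lambda$ to $\alpha^{|\lambda|}J^{(1/\alpha)}_{\lambda'}$ \cite[VI.10]{Mac}. Therefore $d_{\lambda\mu}(\alpha)=d_{\lambda'\mu'}(1/\alpha)$.
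\end{proof}

\subsection{Nonsymmetric Jack polynomials}
Fix $N$ and write $[N]=\{1,\dots,N\}$. Permutations act on $\F[X_1,\dots,X_N]$ by $wX_i=X_{w(i)}$. For $I\subseteq[N]$ we put $X_I=\prod_{i\in I}X_i$, and similarly for other letters. The Dunkl operators
\[
D_i=\frac{\partial}{\partial X_i}+\theta\sum_{j\ne i}\frac{1-s_{ij}}{X_i-X_j}
\]
commute and satisfy $wD_iw^{-1}=D_{w(i)}$. Let $\zeta f=f(X_N,X_1,\dots,X_{N-1})$ and $\Phi=X_N\zeta$. For $\eta\in\N^N$, put
\[
\bar\eta_i=\eta_i+\theta\bigl(N-1-\#\{j<i:\eta_j\ge\eta_i\}-\#\{j>i:\eta_j>\eta_i\}\bigr).
\]
The monic nonsymmetric Jack polynomials $E_\eta$ form a basis with the following properties \cite[Sections 2--4]{KS97}.
\begin{itemize}
\item[(E1)] $\Phi E_\eta=E_{(\eta_2,\dots,\eta_N,\eta_1+1)}$, and $s_iE_\eta=E_\eta$ if $\eta_i=\eta_{i+1}$.
\item[(E2)] The span $\mathcal P_\mu$ of the $E_\eta$, for $\eta$ a rearrangement of $\mu$, is stable under permutations. Its symmetric elements are the multiples of $P_\mu$. All its elements have degree at most $\mu_1$ in each variable.
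\item[(E3)] $X_ND_NE_\eta=\bar\eta_NE_\eta$.
\end{itemize}
For (E3), note that the last Cherednik operator of \cite{KS97} equals $\alpha X_ND_N-(N-1)$.

\subsection{Dehomogenization}
We use two sets of coordinates, $x_i$ and $u_i=x_i+\theta(N-i)$. On $\F[u_1,\dots,u_N]$ define
\[
\sigma_k=\frac{\delta_k-\theta}{\delta_k}\,s_k+\frac{\theta}{\delta_k}\quad(\delta_k=u_k-u_{k+1}),\qquad
\omega f=f(u_N-1,u_1,\dots,u_{N-1}),
\]
where $s_k$ exchanges $u_k$ and $u_{k+1}$. A polynomial is fixed by $\sigma_k$ if and only if it is fixed by $s_k$. By \cite[Sections 2.2 and 3.1]{NSS}, there is a linear map $\Psi:\F[X]\to\F[u]$ with the following properties.
\begin{itemize}
\item[(P1)] If $f$ is homogeneous of degree $n$, then $\Psi f$ is the unique polynomial of the form $f(u)$ plus terms of degree less than $n$ that vanishes at $u=\bar\gamma$ for all $\gamma\in\N^N$ with $|\gamma|<n$.
\item[(P2)] $\Psi E_\eta$ also vanishes at $\bar\gamma$ when $|\gamma|=|\eta|$ and $\gamma\neq\eta$.
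\item[(P3)] $\Psi s_k=\sigma_k\Psi$ and $\Psi\Phi=u_N\,\omega\Psi$.
\item[(P4)] $\Psi P_\mu=P^\star_\mu(x_1,\dots,x_N)$.
\end{itemize}
Setting $x_N=0$ in $\Psi f$ gives a polynomial that satisfies (P1) in $N-1$ variables. Hence
\begin{equation}\label{eq:stab}
(\Psi f)|_{x_N=0}=\Psi\bigl(f|_{X_N=0}\bigr).
\end{equation}

\section{Multiplication by a column}\label{sec:mult}

\subsection{Families and the operator $\Q$}
An \emph{$h$-family} is a collection $G=(G_I)$ of polynomials in $X$, indexed by the $h$-subsets of $[N]$, such that $wG_I=G_{w(I)}$ for all permutations $w$. By (P3), $g=\Psi G$ satisfies the \emph{exchange relations}
\begin{equation}\label{eq:exch}
\sigma_kg_I=g_{s_k(I)}.
\end{equation}
A collection satisfying all these relations is determined by any one of its members.

Let $y_1,\dots,y_N$ be commuting variables subject to $y_i^2=0$. We pair linear combinations of the monomials $y_I$ with collections $g$ by the rule $\langle y_I,g\rangle=g_I$. For $n\le N$ and a parameter $t$, define linear maps by
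\begin{equation}\label{eq:defQ}
\Lx_n(t)\,y_i=(x_i-t)\,y_i+\theta\sum_{i<j\le n}(y_i-y_j),\qquad
\Q_n(t)\,y_I=\prod_{i\in I}\Lx_n(t)\,y_i\qquad(I\subseteq[n]).
\end{equation}
We write $\Q=\Q_N(0)$. The map $\Q_n(t)$ is multiplicative on products whose factors involve disjoint sets of variables $y_i$.

With $\tau=t+\theta(N-n)$, we have $\Lx_n(t)y_i=(u_i-\tau)y_i-\theta\sum_{i<j\le n}y_j$. In particular,
\begin{equation}\label{eq:packed}
\Q_n(t)\,y_I=\prod_{i\in I}(u_i-\tau)\;y_I\qquad\text{if } I=\{n-h+1,\dots,n\}.
\end{equation}

\begin{lemma}\label{lem:exch}
Let $k<n$, and let $t$ be independent of $u_k$ and $u_{k+1}$. If $(g_I)_{I\subseteq[n]}$ satisfies the $k$-th exchange relation, then so does the collection $I\mapsto\langle\Q_n(t)y_I,g\rangle$.
\end{lemma}

\begin{proof}
Shifting all the $u_i$ by $\tau$, we may assume $\tau=0$. In this proof, write $\Q$ for $\Q_n(t)$ and $\delta$ for $\delta_k$. A superscript $s$ denotes the exchange of $u_k$ and $u_{k+1}$. Let $\rho$ exchange $y_k$ and $y_{k+1}$, and put $R=\delta\rho-\theta$. The exchange relation says that
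\[
\langle Rz,g\rangle=(\delta-\theta)\langle z,g^s\rangle\quad\text{for all } z.
\]
So it is enough to prove $\Q R=R\,\Q^s$.

For $i\ne k,k+1$, the element $\Q y_i$ is invariant under both $\rho$ and $s$, and multiplication by it commutes with $R$. We therefore only need to test the identity on $1$, on $y_\pm=y_k\pm y_{k+1}$ and on $y_ky_{k+1}$. With $\Sigma=y_{k+2}+\dots+y_n$, we have
\begin{align*}
\Q y_+&=\tfrac12(u_k+u_{k+1}-\theta)\,y_++\tfrac12(\delta+\theta)\,y_--2\theta\Sigma,\\
\Q y_-&=\tfrac12(\delta-\theta)\,y_++\tfrac12(u_k+u_{k+1}+\theta)\,y_-,\\
\Q(y_ky_{k+1})&=u_ku_{k+1}\,y_ky_{k+1}-\theta\Sigma\,\Q y_+-\theta^2\Sigma^2 .
\end{align*}
The operator $R$ acts by $\delta-\theta$ on $\rho$-invariant elements and by $-(\delta+\theta)$ on $y_-$. The identity on $1$ and $y_\pm$ follows at once. The identity on $y_ky_{k+1}$ follows from the one on $y_+$.
\end{proof}

\subsection{The multiplication formula}
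The next lemma is a form of Knop's eigenvalue equations \cite{Kn}.

\begin{lemma}\label{lem:rot}
For every polynomial $f$, one has $\Psi f=\omega\Psi\bigl(\zeta^{-1}(1+D_N)f\bigr)$.
\end{lemma}

\begin{proof}
By (P1) and (P2), the polynomial $(u_N-\bar\eta_N)\Psi E_\eta$ vanishes at all $\bar\gamma$ with $|\gamma|\le|\eta|$. So it equals $\Psi(X_NE_\eta)$. By (E3) and linearity, $u_N\Psi f=\Psi(X_N(1+D_N)f)$. Now write $X_N=\Phi\zeta^{-1}$, apply (P3) and cancel $u_N$.
\end{proof}

Let $x-1^n$ denote the vector obtained by subtracting $1$ from $x_1,\dots,x_n$.

\begin{proposition}\label{prop:mult}
Let $G$ be an $h$-family, and set $\widetilde G_I=\prod_{j\notin I}(1+D_j)\,G_I$. Then
\[
\Psi(X_IG_I)(x)=\bigl\langle\Q y_I,\ (\Psi\widetilde G)(x-1^N)\bigr\rangle .
\]
\end{proposition}

\begin{proof}
Both $(X_IG_I)$ and $\widetilde G$ are $h$-families. By Lemma~\ref{lem:exch}, both sides satisfy the exchange relations. So we may take $I=\{N-h+1,\dots,N\}$.

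For this $I$ we have $X_I=\Phi^h\zeta^{-h}$, and (P3) gives $\Psi(X_IG_I)=u_I\,\omega^h\Psi(\zeta^{-h}G_I)$. Apply Lemma~\ref{lem:rot} a further $N-h$ times, using $\zeta D_{j+1}\zeta^{-1}=D_j$ and $\zeta^N=1$. This yields $u_I\,\omega^N\Psi\widetilde G_I$. The operator $\omega^N$ is the shift $x\mapsto x-1^N$, so \eqref{eq:packed} finishes the proof.
\end{proof}

\subsection{Deleting a column}
We call an $h$-family $G$ \emph{harmonic} if $D_jG_I=0$ whenever $j\notin I$. For such a family $\widetilde G=G$.

The shift by $1^N$ in Proposition~\ref{prop:mult} singles out the first column of the diagram $x$. For harmonic families, all columns can be treated alike. We set $x_{N+1}=0$.

\begin{proposition}\label{prop:del}
Let $G$ be a harmonic $h$-family with $h\ge1$, and let $g=\Psi G$. Then
\[
\Psi(X_IG_I)(x)=\sum_{n=\max I}^{N}\Bigl\langle\bigl(\Q_n(x_{n+1})-\Q_n(x_n)\bigr)y_I,\ g(x-1^n)\Bigr\rangle .
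\]
\end{proposition}

\begin{proof}
Put $T_n(t)_I=\langle\Q_n(t)y_I,g(x-1^n)\rangle$ if $I\subseteq[n]$, and $T_n(t)_I=0$ otherwise. By Proposition~\ref{prop:mult}, the left-hand side is $T_N(0)_I$. Since $T_0=0$, the formula follows by telescoping from the identities
\begin{equation}\label{eq:tel}
T_n(x_n)_I=T_{n-1}(x_n)_I\qquad(1\le n\le N).
\end{equation}

We first describe $g_I$ when $I$ is an interval. Let $\Gamma=g_{\{N-h+1,\dots,N\}}$. It is symmetric in its first $N-h$ arguments and in its last $h$ arguments. If $N\notin I$, then harmonicity and Lemma~\ref{lem:rot} give $g_I=\omega g_{I+1}$, where $I+1$ is the translate of $I$. Iterating, we get
\begin{equation}\label{eq:Gamma}
g_{\{n-h+1,\dots,n\}}=\Gamma(u_{n+1}-1,\dots,u_N-1,u_1,\dots,u_{n-h};\ u_{n-h+1},\dots,u_n).
\end{equation}

We now prove \eqref{eq:tel}. Both sides vanish unless $I\subseteq[n-1]$; for $n\in I$ this is because $\Lx_n(x_n)y_n=0$. By Lemma~\ref{lem:exch}, both sides satisfy the exchange relations with $k\le n-2$. So we may take $I=\{n-h,\dots,n-1\}$. Let
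\[
\Gamma_0=\Gamma\bigl((u_j-1)_{j\notin I};\ (u_i-1)_{i\in I}\bigr).
\]
By \eqref{eq:packed} and \eqref{eq:Gamma}, the right-hand side of \eqref{eq:tel} is $\prod_{i\in I}(u_i-u_n-\theta)\,\Gamma_0$.

For the left-hand side, let $t$ be an indeterminate and $\tau=t+\theta(N-n)$. Lemma~\ref{lem:exch} and \eqref{eq:packed} give
\[
T_n(t)_I=\sigma_{n-1}\cdots\sigma_{n-h}\Bigl[\prod_{i\in I+1}(u_i-\tau)\;g_{I+1}(x-1^n)\Bigr].
\]
Expand this as a sum over the subwords $w$ of $s_{n-1}\cdots s_{n-h}$. If $w$ omits $s_k$, then $w$ preserves the subset $\{k+1,\dots,n\}$ of $I+1$. The corresponding term then contains the factor $u_n-\tau$, which vanishes at $t=x_n$. By \eqref{eq:Gamma}, the term of the full word at $t=x_n$ is
\[
\prod_{i\in I}\frac{u_i-u_n-\theta}{u_i-u_n}\cdot\prod_{i\in I}(u_i-u_n)\cdot\Gamma_0 .
\]
This proves \eqref{eq:tel}.
\end{proof}

\section{Link patterns and local positivity}\label{sec:link}

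\subsection{Words}
A \emph{word} $W$ is a finite totally ordered set whose elements, called letters, are either \emph{rows} or \emph{columns}. We number the rows $1,\dots,N$ in order, and let $x_i(W)$ be the number of columns after row $i$. Then $x(W)$ is a partition. With $\mathsf R$ for a row and $\mathsf C$ for a column, the diagram $\rv^\pv$ corresponds to the word
\[
\mathsf R^{p_1}\mathsf C^{r_1}\cdots\mathsf R^{p_d}\mathsf C^{r_d}.
\]
Every subset of a word is again a word.

Give the weight $\wt(k)=\theta$ to each row and $\wt(k)=1$ to each column. Put $y_k=0$ if $k$ is a column. At $x=x(W)$, the operator $\Lx_N(0)$ becomes
\begin{equation}\label{eq:LW}
\Lx^Wy_i=\sum_{k\in W,\ k>i}\wt(k)\,(y_i-y_k).
\end{equation}
We write $\Q^W$ for the corresponding operator $\Q$.

For a column $e$, let $W_{\le e}$ be the prefix of $W$ ending at $e$, and let $W_{<e}=W_{\le e}\setminus e$. For a polynomial $z$ in the $y_i$, let $z_e$ be obtained by setting $y_j=0$ for all $j$ after $e$.

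Suppose that $e$ has $n$ rows before it and $t$ columns after it. Then
\[
\Q_n(t)=\Q^{W_{\le e}},\qquad \Q_n(t+1)=\Q^{W_{<e}},\qquad x(W\setminus e)=x(W)-1^n.
\]
For fixed $n$, the number $t$ runs from $x_{n+1}$ to $x_n-1$. So Proposition~\ref{prop:del} can be restated as follows. If $G$ is harmonic, $F_I=X_IG_I$, and $z$ is homogeneous of degree $h\geq 1$, then
\begin{equation}\label{eq:delW}
\langle z,\Psi F\rangle\bigl(x(W)\bigr)=\sum_{e\text{ column of }W}\Bigl\langle\bigl(\Q^{W_{\le e}}-\Q^{W_{<e}}\bigr)z_e,\ (\Psi G)\bigl(x(W\setminus e)\bigr)\Bigr\rangle .
\end{equation}

\subsection{Link patterns}
Add a symbol $\infty$ after all letters, and put $y_\infty=0$.

\begin{definition}
A \emph{link pattern} of degree $h$ on $W$ is a set $\pi$ of $h$ \emph{arcs} $(i,j)$ with $i<j$. Here $i$ is a row, $j$ is a row or $\infty$, and no row occurs twice. Arcs may cross. The \emph{support} $\supp\pi$ is the set of rows that occur. We also write $\pi$ for the product $\prod_{(i,j)\in\pi}(y_i-y_j)$.
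\end{definition}

\begin{definition}
Let $T$ assign to each pair $(W,\pi)$ a scalar or a polynomial in the $y_i$. We call $T$ \emph{locally positive} if
\[
T(W,\pi)=\sum_{\supp\pi\subseteq V\subseteq W}\widehat T(V,\pi),
\]
where $\widehat T(V,\pi)$ is an $\N[\theta]$-combination of link patterns on $V$ that depends only on the isomorphism type of $(V,\pi)$. Scalars are treated as multiples of the empty pattern.
\end{definition}

Suppose that we substitute one such expansion into another, and group the terms according to the union of the sets of letters used. The result is again an expansion of this form. Hence a composition of locally positive linear maps is locally positive.

Let $e_r(y)$ be the elementary symmetric polynomial. Let $\partial_r$ be the linear map that sends $y_I$ to the sum of the $y_K$ over all $K\subseteq I$ with $|K|=|I|-r$.

\begin{lemma}\label{lem:easy}
The maps $\pi\mapsto\partial_r\pi$ and $\pi\mapsto e_r(y)\pi$ are locally positive. Setting $y_j=0$ for all $j$ after a given letter turns a link pattern into a link pattern of the same degree, or into zero.
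\end{lemma}

\begin{proof}
The element $\partial_r\pi$ is the coefficient of $s^r$ in $\pi(y_1+s,\dots,y_N+s)$. So it is the sum over all ways of deleting $r$ arcs of the form $(i,\infty)$.

Next, $e_r(y)=(\sum_i y_i)^r/r!$, and $\pi$ is annihilated by $\sum_{i\in\supp\pi}y_i$. Hence $e_r(y)\pi=\sum_Ky_K\pi$, where $K$ runs over the $r$-sets of rows disjoint from $\supp\pi$. The last assertion is clear.
\end{proof}

\subsection{Positivity of $\Q$}

\begin{proposition}\label{prop:Qpos}
The map $(W,\pi)\mapsto\Q^W\pi$ is locally positive.
\end{proposition}

\begin{proof}
We prove this for slightly more general words, which may contain \emph{dead rows}. A dead row $k$ has weight $\theta$ and $y_k=0$, and does not occur in link patterns. The operator $\Q^W$ is still defined through \eqref{eq:LW}. We use induction on the degree of $\pi$, the case of degree $0$ being trivial.

Let $(i,j)$ be the arc of $\pi$ with the largest left end. Suppose that another arc $(a,b)$ satisfies $i<b<j$. Then $a<i$, and
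\[
(y_a-y_b)(y_i-y_j)=(y_a-y_i)(y_b-y_j)+(y_a-y_j)(y_i-y_b).
\]
This writes $\pi$ as a sum of two patterns with the same support. In the first, the largest left end has increased. In the second, it is unchanged and the corresponding right end has decreased. The process therefore terminates, and it can be run by a rule that depends only on $\pi$. So we may assume that no arc has an end strictly between $i$ and $j$.

For a letter $k>i$, let $k'=\min(k,j)$. By \eqref{eq:LW},
\begin{equation}\label{eq:arc}
\Lx^W(y_i-y_j)=\sum_{k>i}\wt(k)\,(y_i-y_{k'}).
\end{equation}
Let $\pi'$ be $\pi$ without the arc $(i,j)$. Then $\Q^W\pi=\Lx^W(y_i-y_j)\cdot\Q^W\pi'$. Fix $k$. We claim that
\begin{equation}\label{eq:kill}
(y_i-y_{k'})\,\Q^W\pi'=(y_i-y_{k'})\,\Q^{W(k)}\pi',
\end{equation}
where $W(k)$ is obtained from $W$ by declaring $i$ dead, and also $k'$ if it is a row.

If $y_{k'}=0$, this follows from $y_i^2=0$. Otherwise $k'$ is a live row. Every arc $(a,b)$ of $\pi'$ has $a<i$, and either $b<i$ or $b>k'$. Apply \eqref{eq:arc} to that arc. It shows that $\Lx^W(y_a-y_b)$ involves $y_i$ and $y_{k'}$ only through their sum. Since $(y_i-y_{k'})(y_i+y_{k'})=0$, we may set both variables to zero in $\Q^W\pi'$. This proves \eqref{eq:kill}.

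We obtain the recursion
\[
\Q^W\pi=\sum_{k>i}\wt(k)\,(y_i-y_{k'})\,\Q^{W(k)}\pi'.
\]
By induction, $\Q^{W(k)}\pi'$ has a locally positive expansion in patterns that avoid $i$ and $k'$. Multiplying such a pattern by $y_i-y_{k'}$ gives a link pattern. A term of the resulting sum is specified by $k$ and by a subset $V'$ of $W(k)$. It depends only on $\pi$ and on the subword $\supp\pi\cup\{k\}\cup V'$. This is the required expansion.
\end{proof}

\begin{example}
For $W=\mathsf{RRRC}$ and $\pi=y_1y_2$, the recursion gives
\[
\Q^W\pi=\theta(1+2\theta)\,y_1(y_2-y_3)+(1+\theta)\,y_1y_2+\theta\,y_2(y_1-y_3).
\]
In the monomial basis, the coefficients of $y_1y_3$ and $y_2y_3$ are negative.
\end{example}

\section{Near-rectangles: proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{A recursion by harmonic families}
For integers $m\ge0$ and $0\le k\le H$, put
\[
\beta_{H,m}(k)=\theta^{H-k}(H-k)!\prod_{l=0}^{k-1}(m+\theta l)\in\N[\theta].
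\]
If $F$ is an $h$-family and $h\le H\le N$, define an $H$-family by
\[
(\B_{H,m}F)_I=\sum_{K\subseteq I}\beta_{H,m}(|K|)\sum_{J\supseteq K}F_J .
\]
By the Chu--Vandermonde identity, the coefficient of $F_J$ in this sum is $w_{H,m}(|I\cap J|)$, where
\begin{equation}\label{eq:w}
w_{H,m}(k)=\sum_j\binom kj\beta_{H,m}(j)=\theta^{H-k}(H-k)!\prod_{i=H-k+1}^{H}(m+\theta i).
\end{equation}
Fix $h\geq 1$. Let $F^{(0)}$ be the $0$-family equal to $1$, and define $h$-families recursively by
\[
F^{(m+1)}_I=X_I\,(\B_{h,m}F^{(m)})_I.
\]

\begin{proposition}\label{prop:rect}
Let $h\le H\le N$ and $m\ge0$. Then the family $\B_{H,m}F^{(m)}$ is harmonic. If $\mu$ has one column of height $H$ followed by $m$ columns of height $h$, then
\[
\theta^{|\mu|}J_\mu=\sum_{|I|=H}X_I\,(\B_{H,m}F^{(m)})_I .
\]
\end{proposition}

\begin{proof}
For $m=0$, the family is the constant $\theta^HH!$, and $J_{(1^H)}=H!\,e_H$. So let $m\ge1$, and put $\kappa_m=\prod_{j=0}^{m-1}\prod_{i=1}^h(j+\theta i)$. We show by induction that
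\begin{equation}\label{eq:ind}
F^{(m)}_{\{N-h+1,\dots,N\}}=\kappa_mE_{(0^{N-h},m^h)},\qquad
(\B_{h,m}F^{(m)})_{[h]}=\kappa_{m+1}E_{(m^h,0^{N-h})}.
\end{equation}
The first identity follows by applying $\Phi^h$ to the second identity for $m-1$, which is trivial when $m=1$.

For the second identity, we may assume $N>h$. The polynomials $F^{(m)}_J$ lie in $\mathcal P_{(m^h)}$, a space of dimension $\binom Nh$. Since $F^{(m)}_J$ is divisible by $X_J$, the coefficient of $X_{J'}^m$ in it is $\kappa_m$ if $J'=J$ and $0$ otherwise. So these polynomials form a basis of $\mathcal P_{(m^h)}$.

Let $E=E_{(m^h,0^{N-h})}$. By (E1), the coefficient of $X_J^m$ in $E$ depends only on $k=|J\cap[h]|$; call it $c_k$. We have $c_h=1$, and $D_NE=0$ by (E3).

Take $J\subseteq[N-1]$ with $|J|=h-1$ and $|J\cap[h]|=k$. Extract the coefficient of $X_N^{m-1}X_J^m$ in $D_NE$. The derivative contributes $mc_k$. An index $j\in J$ contributes nothing, because all exponents in $E$ are at most $m$. An index $j\notin J\cup\{N\}$ contributes $\theta(c_k-c_{k+1})$ if $j\le h$, and $0$ otherwise. Therefore
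\[
\bigl(m+\theta(h-k)\bigr)c_k=\theta(h-k)\,c_{k+1}.
\]
By \eqref{eq:w}, this gives $c_k=w_{h,m}(k)/w_{h,m}(h)$. As $\kappa_{m+1}=w_{h,m}(h)\kappa_m$, we have proved \eqref{eq:ind}.

It follows that $G=\B_{h,m}F^{(m)}$ is harmonic. Counting the sets $I'$ with $K\subseteq I'\subseteq I$ gives
\[
(\B_{H,m}F^{(m)})_I=\theta^{H-h}(H-h)!\sum_{I'\subseteq I,\ |I'|=h}G_{I'}.
\]
So this family is harmonic too. Each $X_IG_{I'}$ with $I'\subseteq I$ is a permutation of $\Phi^HG_{[h]}$, which lies in $\mathcal P_\mu$ by (E1). Hence the symmetric sum in the proposition is a multiple of $P_\mu$. Its coefficient of $X^\mu$ is
\[
\kappa_m\,w_{H,m}(h)=\prod_{s\in\mu}\bigl(a(s)+\theta l(s)+\theta\bigr)=\theta^{|\mu|}H_\mu .\qedhere
\]
\end{proof}

\subsection{Positivity in the binomial basis}
Consider a family $F$ defined for every $N$ for which it makes sense. We call it \emph{positive} if the scalar function
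\[
(W,\pi)\longmapsto\langle\pi,\Psi F\rangle\bigl(x(W)\bigr)
\]
is locally positive. Here $N$ is the number of rows of $W$. The family $F^{(0)}$ is positive.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item If $F$ is a positive $h$-family, then $\B_{H,m}F$ is positive.
\item If $G$ is a positive and harmonic $h$-family with $h\ge1$, then $(X_IG_I)$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the definition of $\B_{H,m}$ gives
\[
\langle\pi,\Psi\B_{H,m}F\rangle=\sum_{k=0}^{h}\beta_{H,m}(k)\,\bigl\langle e_{h-k}(y)\,\partial_{H-k}\pi,\ \Psi F\bigr\rangle,
\]
and Lemma~\ref{lem:easy} applies.

For (2), use \eqref{eq:delW} with $z=\pi$. The element $\pi_e$ is zero or a link pattern on $W_{<e}$. It is determined by the position of $e$ relative to $\supp\pi$. If it is nonzero, Proposition~\ref{prop:Qpos} gives
\[
\bigl(\Q^{W_{\le e}}-\Q^{W_{<e}}\bigr)\pi_e=\sum_{\substack{\supp\pi_e\subseteq V\subseteq W_{\le e}\\ e\in V}}\widehat\Q(V,\pi_e).
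\]
The subtraction has disappeared: it only forces the letter $e$ to be used. Pair each pattern on the right with $\Psi G$, and expand the result over the subsets $V'$ of $W\setminus e$, using the positivity of $G$. Grouping the terms according to $\supp\pi\cup V\cup V'$ gives a locally positive expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The empty partition is trivial. Suppose first that $\mu$ has columns of heights $H,h,\dots,h$, with $m$ columns of height $h$. By Proposition~\ref{prop:rect} and Lemma~\ref{lem:step}, all the families $F^{(j)}$ are positive. So is the family $F_I=X_I(\B_{H,m}F^{(m)})_I$. By (P4),
\[
\theta^{|\mu|}J^\star_\mu\bigl(x(W)\bigr)=\sum_{|I|=H}\langle y_I,\Psi F\rangle\bigl(x(W)\bigr).
\]
This also holds when $W$ has fewer than $H$ rows, since both sides are then zero.

Each $y_I$ is a link pattern. Hence there are elements $\gamma(V)\in\N[\theta]$, depending only on the isomorphism type of the word $V$, such that
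\[
\theta^{|\mu|}J^\star_\mu\bigl(x(W)\bigr)=\sum_{V\subseteq W}\gamma(V).
\]
Take $W=\mathsf R^{p_1}\mathsf C^{r_1}\cdots\mathsf R^{p_d}\mathsf C^{r_d}$, and sort the subsets $V$ by the number of letters they take from each block. Comparing with \eqref{eq:coef}, we find
\[
c_\mu(\av,\bv)=\alpha^{|\mu|}\,\gamma\bigl(\mathsf R^{a_1}\mathsf C^{b_1}\cdots\mathsf R^{a_d}\mathsf C^{b_d}\bigr)\in\N[\alpha^{\pm1}].
\]

Conjugating the diagram $\rv^\pv$ exchanges $p_i$ and $r_{d+1-i}$. By Lemma~\ref{lem:red}(2), the coefficients $c_{\mu'}(\av,\bv)$ also lie in $\N[\alpha^{\pm1}]$. This covers all near-rectangles, and Lemma~\ref{lem:red}(1) completes the proof.
\end{proof}

\section{Arbitrary partitions: proof of Theorem~\ref{thm:B}}\label{sec:B}

\subsection{The leading component}
Let $p,q,v,w$ be indeterminates. Let $\varrho$ be the specialization
\[
\ps_n\longmapsto p\,v^n+(-1)^{n-1}\alpha q\,w^n .
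\]
It coincides with \eqref{eq:spec} when $(p,q,v,w)=(p_1,r_2,r_1,\theta p_2)$.

\begin{lemma}\label{lem:top}
For $d=2$, the polynomial $J^\star_\mu(\rv^\pv)$ has total degree at most $|\mu|$ in $r_1,p_2$. Its component of degree $|\mu|$ is the image of $J_\mu$ under \eqref{eq:spec}.
\end{lemma}

\begin{proof}
In \eqref{eq:ok}, group the tableaux according to the shape $\nu$ formed by the entries larger than $p_1$. This gives
\[
P^\star_\mu(\rv^\pv)=\sum_{\nu\subseteq\mu}P_{\mu/\nu}(1^{p_1})\prod_{s\in\mu/\nu}\bigl(r_1+r_2-\ct(s)\bigr)\prod_{s\in\nu}\frac{(\theta p_2+\ct(s))(r_2-\ct(s))}{a(s)+\theta l(s)+\theta},
\]
where arms and legs are taken in $\nu$. In top degree, the first two factors become $P_{\mu/\nu}$ evaluated at $\ps_n=p_1r_1^n$. The last product becomes $(-\theta p_2)^{|\nu|}P_\nu(1^n)$, continued polynomially to $n=-\alpha r_2$. This is $P_\nu$ evaluated at $\ps_n=(-\theta)^{n-1}r_2p_2^n$. The branching rule concludes the proof.
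\end{proof}

Let $f$ be a power series in $X_1,\dots,X_N$, and let $\mu$ be a partition with at most $N$ rows. Denote by $[f]_\mu$ the value at $x=\mu$ of the image under $\Psi$ of the component of $f$ of degree $|\mu|$. Consider the kernel
\[
\mathcal K_q=\prod_{i=1}^N(1-vX_i)^{-\theta p}(1+wX_i)^q=\sum_\nu P_\nu(X)\,\frac{\varrho(J_\nu)}{H'_\nu}.
\]
The second equality is the Cauchy identity \cite[VI.10]{Mac}. By (P4) and the vanishing properties of $P^\star_\nu$,
\begin{equation}\label{eq:K}
[\mathcal K_q]_\mu=\theta^{|\mu|}\varrho(J_\mu).
\end{equation}

\subsection{A recursion on the columns of $\mu$}
Put $t_i=(1-vX_i)^{-1}$ and $\tilde t_i=(1+wX_i)^{-1}$. Define a linear form $\phi_q(\,\cdot\,;\mu)$ by
\[
\phi_q(y_K;\mu)=[\,X_K\,t_K\,\mathcal K_q\,]_\mu .
\]

\begin{lemma}\label{lem:recB}
Assume $\mu_N>0$, and let $\mu^-=\mu-1^N$. Let $z$ be homogeneous of degree $k$, and put $z_s=e_{s-k}(y)\,\Q z$, with $\Q$ evaluated at $x=\mu$. Then
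\[
\phi_q(z;\mu)=\sum_{s=k}^N(\theta v)^{s-k}(p-k)_{s-k}\,\chi_s,
\]
where
\begin{align*}
\chi_s&=w^{N-s}\prod_{l=0}^{N-s-1}(q+\theta l)\sum_{j=0}^{s}(v+w)^j\,\phi_{q-1}(\partial_{s-j}z_s;\mu^-)\qquad(s<N),\\
\chi_N&=\sum_{j=0}^{N}v^j\,\phi_q(\partial_{N-j}z_N;\mu^-).
\end{align*}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:mult} to the component of degree $|\mu|-k$ of the family $G_K=t_K\mathcal K_q$. In $\prod_{j\notin K}(1+D_j)G_K$, the term of lowest degree is $\prod_{j\notin K}D_j\,G_K$, and it has degree $|\mu^-|$. By (P1), the images under $\Psi$ of the other terms vanish at $x=\mu^-$. Hence $\phi_q(z;\mu)$ is the pairing of $\Q z$ with the collection
\[
K\longmapsto\Bigl[\prod_{j\notin K}D_j\,(t_K\mathcal K_q)\Bigr]_{\mu^-}.
\]

We have $(t_a-t_j)/(X_j-X_a)=-v\,t_at_j$ and $(\tilde t_a-\tilde t_j)/(X_j-X_a)=w\,\tilde t_a\tilde t_j$. The kernel $\mathcal K_q$ is symmetric. So, for disjoint sets $S,R$ and $j\notin S\cup R$,
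\[
D_j\bigl(t_S\tilde t_R\,\mathcal K_q\bigr)=\bigl(\theta(p-|S|)\,v\,t_j+(q+\theta|R|)\,w\,\tilde t_j\bigr)\,t_S\tilde t_R\,\mathcal K_q .
\]
Iterating, and writing $s=|S|$ and $S^c=[N]\setminus S$, we get
\[
\prod_{j\notin K}D_j\,(t_K\mathcal K_q)=\sum_{S\supseteq K}(\theta v)^{s-k}(p-k)_{s-k}\;w^{N-s}\prod_{l=0}^{N-s-1}(q+\theta l)\;t_S\,\tilde t_{S^c}\,\mathcal K_q .
\]
For $S\ne[N]$, we lower $q$ by one:
\[
t_S\,\tilde t_{S^c}\,\mathcal K_q=\mathcal K_{q-1}\prod_{i\in S}\frac{1+wX_i}{1-vX_i}=\sum_{K'\subseteq S}(v+w)^{|K'|}\,X_{K'}t_{K'}\,\mathcal K_{q-1}.
\]
For $S=[N]$, we use instead $t_{[N]}\mathcal K_q=\sum_{K'}v^{|K'|}X_{K'}t_{K'}\mathcal K_q$. Summing over $S\supseteq K$ corresponds to multiplication by $e_{s-k}(y)$. Summing over $K'\subseteq S$ with $|K'|=j$ corresponds to $\partial_{s-j}$. The lemma follows.
\end{proof}

\subsection{Positivity in the falling factorial basis}

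\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mathcal C_k$ be the set of $\N[\theta]$-combinations of the products $v^iw^j(p-k)_a(q)_b$. It has three properties.
\begin{itemize}
\item If $j\le s$, then $\mathcal C_j\subseteq\mathcal C_s$. This is Vandermonde's identity applied to $p-j=(p-s)+(s-j)$.
\item If $k\le s$, then $(p-k)_{s-k}\,\mathcal C_s\subseteq\mathcal C_k$.
\item If $f(q)\in\mathcal C_k$, then $qf(q-1)$ and $qf(q)$ lie in $\mathcal C_k$.
\end{itemize}

We claim that $\phi_q(\pi;\mu)\in\mathcal C_k$ for every link pattern $\pi$ of degree $k$ on $N$ rows. We use induction on $|\mu|+N$. For $N=0$, the value is $1$.

If $\mu_N=0$, then \eqref{eq:stab} lets us pass to $N-1$ variables, replacing $\pi$ by $\pi|_{y_N=0}$. This is zero or a link pattern of degree $k$.

If $\mu_N>0$, apply Lemma~\ref{lem:recB} with $z=\pi$. By Proposition~\ref{prop:Qpos} and Lemma~\ref{lem:easy}, each $\partial_{s-j}z_s$ is an $\N[\theta]$-combination of link patterns of degree $j\le s$. For $s<N$, the product $\prod_l(q+\theta l)$ contains the factor $q$, which compensates for the shift to $q-1$. So the induction hypothesis gives $\chi_s\in\mathcal C_s$ for all $s$. The second property above then proves the claim.

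For the empty pattern, the claim and \eqref{eq:K} give $\theta^{|\mu|}\varrho(J_\mu)\in\mathcal C_0$. Now substitute $(p,q,v,w)=(p_1,r_2,r_1,\theta p_2)$. By Lemma~\ref{lem:top}, we get $c_\mu(\av,\bv)\in\N[\alpha^{\pm1}]$ whenever $b_1+a_2=|\mu|$. Lemma~\ref{lem:red}(1) completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

In both proofs, the recursion only has to remember an unordered set of marked rows. In Section~\ref{sec:A} this is because all nonempty rows of $\mu$ have the same length once the first column is removed. In Section~\ref{sec:B} it is because the odd variables can be absorbed in the shift $q\mapsto q-1$, which leaves a single kind of mark.

For a general $\mu$, the Knop--Sahi recursion must remember which row of $\mu$ each mark belongs to. The identity $(y_i-y_k)(y_i+y_k)=0$, on which \eqref{eq:kill} rests, then fails. For two marks of different kinds, it leaves a term that is antisymmetric in the two marks and whose sign we cannot control. This already happens for $\mu=(3,2,1)$, the smallest partition that is not a near-rectangle. A proof of Conjecture~\ref{conj} along the present lines would require a replacement for link patterns that takes these terms into account.

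\end{document}
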